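\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ew}{\mathrm E}
\newcommand{\Pw}{\mathrm P}
\newcommand{\cI}{\mathcal I}
\newcommand{\hI}{\widehat{\mathcal I}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title{Critical dynamics for the facilitated exclusion process}
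\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional symmetric facilitated exclusion process at its critical density $1/2$. Starting from a product measure, we prove that the density of mobile particles is asymptotic to a constant times $t^{-1/4}$, the exponent predicted in the physics literature, and we identify the scaling function in the critical window. The density fluctuations converge to the solution of a noiseless Stefan problem started from white noise. On a ring of $L$ sites we obtain the limit law of the transience time, which is asymptotic to $L^2\log L/(8\pi^2)$ at exact half filling. The proofs work with the gaps between particles and return to the original process by the method that Erignoux and Zhao developed for stationary fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

The facilitated exclusion process (FEP), also called the conserved lattice gas, was proposed in \cite{RPV} as a simple model of an absorbing phase transition with a conservation law. A particle may hop to an empty neighboring site only when it touches another particle. In dimension one the critical density is $1/2$. Below it the system freezes, and above it the system relaxes to an explicit active state. Both phases are by now well understood. The hydrodynamic limit is a Stefan problem \cite{BESS,BES,ESZ}, and Erignoux and Zhao \cite{EZ} proved that the stationary fluctuations of the symmetric process solve a stochastic heat equation at densities above $1/2$.

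These results do not describe the critical point, where the stationary state is frozen and the hydrodynamic solution is constant. The basic question there is how fast the activity dies out from a disordered initial state. Simulations and scaling arguments predict a decay like $t^{-1/4}$, with an exponent that changes when the initial state is correlated \cite{LL,Bon}. To our knowledge these predictions have not been proved. We establish the following for the symmetric FEP.
\begin{enumerate}[(i)]
\item From the product measure of density $1/2$, the density of mobile particles is asymptotic to $ct^{-1/4}$. For densities $\rho$ within $O(t^{-1/4})$ of $1/2$ it is described by a scaling function of $(\rho-\frac12)t^{1/4}$. If the initial fluctuations have Hurst index $H$, the exponent is $(1-H)/2$.
\item The critical fluctuation field converges to the solution of $\partial_tY=4\partial_u^2(Y^+)$ started from white noise. The limit equation is nonlinear and has no noise term.
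\item On a ring of $L$ sites with $L/2$ particles placed at random, the process freezes at time $(1+o(1))L^2\log L/(8\pi^2)$. From the product measure, the limit law of the freezing time is expressed through the longest zero-free interval of a Brownian motion.
\end{enumerate}
The constant and the scaling function in (i) are given by an optimal stopping problem for integrated Brownian motion. We do not have a closed form for them.

\medskip

The proofs rest on two ingredients.
\begin{itemize}
\item From \cite{EZ} we take the idea of solving the fluctuation problem in gap variables, and of carrying the answer back to the FEP through bounds on tagged positions that are uniform in time. In \cite{EZ} the empty sites are tagged, which gives a zero-range process. We tag the particles, which gives the exclusion process with traps of Erignoux and Massouli\'e \cite{EM}.
\item At criticality there is no fluctuation theorem to quote for the gap process, and no active stationary state around which to linearize. We use instead that its occupation times solve an exact obstacle problem. The noise in this problem has a quadratic variation bounded by the occupation times themselves, and this closes the estimate (Proposition \ref{prop:compare}).
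\end{itemize}

\subsection{Related references.}
The static critical exponents in dimension one were computed in \cite{dO}. The frozen states reached from product measures are described in \cite{AGLS,GLS}. The formula for their law that we use in Appendix \ref{app:frozen} is due to \cite{AGLS}. For product measures of fixed density $\rho\neq1/2$, the transience time on a ring is at most polylogarithmic \cite{BESS,BES}, and sharp estimates in the subcritical regime were recently obtained in \cite{BEKL}. From the worst initial configuration, the transience time has a cutoff at a time of order $L^2\log L$ \cite{EM}; see also \cite{AC} for mixing times. As in \cite{EM}, our logarithm comes from the last of many random walks to leave an interval. For random critical data, the new task is to determine the interval and the number of walks.

The exponent $1/4$ is also that of two-species annihilation on $\Z$. For independent particles with equal jump rates it was established in \cite{BL}. When one species is immobile, the order of the time-integrated density was found in \cite{JJLS}. Integrating a Stefan problem in time to obtain an obstacle problem goes back to Duvaut \cite{Du}, and the link with optimal stopping is classical \cite{vM}. Comparing the odometer of a particle system with a deterministic obstacle problem is an idea of Levine and Peres \cite{LP}. For the parking model, where the walks are independent, we recall a decomposition of the odometer into a divisible sandpile and a martingale term from Bou-Rabee and Panagiotis \cite{BP}. Proposition \ref{prop:compare} is in the same spirit. No result quoted in this paragraph is used in our proofs.

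\subsection{Outline of the paper.}
Section \ref{sec:results} defines the limiting objects and states Theorems \ref{thm:decay}--\ref{thm:ring}. Section \ref{sec:mapping} presents the mapping and the main estimate. Section \ref{sec:line} proves the three theorems on $\Z$, and Section \ref{sec:ring} treats the ring. The appendix contains the facts we need about optimal stopping, concave majorants and the frozen state.

\subsection{General notations.}
We write $x^\pm=\max(\pm x,0)$ and $\Delta f_k=f_{k+1}+f_{k-1}-2f_k$. The symbols $\P$, $\E$ and $\|\cdot\|_p$ refer to the particle system and its initial condition. The symbols $\Pw_k,\Ew_k$ and $\Pw_v,\Ew_v$ refer to an independent random walk or Brownian motion started from $k$ or $v$. Constants $c,C>0$ may change from line to line. The discrete objects and their limits are denoted as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
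 & microscopic & macroscopic\\
\hline
FEP space variable & $x$ & $u$\\
Particle label & $k$ & $v=u/2$\\
Initial height and its primitive & $h_k(0),\ I_k$ & $\beta(v),\ \cI(v)$\\
Auxiliary motion & $S$, generator $\Delta$ & $W$, generator $\partial_v^2$\\
Optimal stopping value & $V_k(t)$ & $\cV_\beta(t,v)$\\
\hline
\end{tabular}
\end{center}
\smallskip
We set $q_t(j)=\Pw_0(S_t=j)$ and $S^*_t=\sup_{s\leq t}|S_s-S_0|$.

\section{Notation and results}\label{sec:results}

\subsection{Facilitated exclusion process}
The symmetric FEP on $\Z$, or on the ring $\Z/L\Z$, has occupation variables $\eta_x\in\{0,1\}$ and generator
\[
\mathcal Lf(\eta)=\sum_x\big[\eta_{x-1}\eta_x(1-\eta_{x+1})+(1-\eta_x)\eta_{x+1}\eta_{x+2}\big]\big(f(\eta^{x,x+1})-f(\eta)\big),
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. We write $\P_\nu$ for the law of the process started from $\nu$, and $\P_\rho$ when $\nu$ is the Bernoulli product measure of density $\rho$. For translation invariant $\nu$ on $\Z$, the \emph{activity} is the density of particles that are able to jump:
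\[
a_\nu(t)=\P_\nu\big(\eta_0(t)=1,\ \eta_{-1}(t)+\eta_1(t)=1\big).
\]
We write $a_\rho(t)$ in the product case.

\subsection{Stefan problem with rough initial data}
Suppose that $y$ solves $\partial_ty=\partial_v^2(y^+)$ with regular initial data $\beta'$. Then $w=\int_0^ty_s^+ds$ solves the obstacle problem $\min(w,\ \partial_tw-\partial_v^2w-\beta')=0$, and $y_t=\beta'+\partial_v^2w$. The optimal stopping formula for $w$ makes sense when $\beta$ is only continuous, and we take it as a definition.

\begin{definition}[Solution to the Stefan problem]\label{def:stefan}
Let $\beta:\R\to\R$ be continuous, and assume that $\cI(v)=\int_0^v\beta$ grows at most polynomially. Set
\[
\cV_\beta(t,v)=\sup_{\tau\leq t}\Ew_v[\cI(W_\tau)]-\cI(v),
\]
where the supremum is over stopping times. The distribution $y_t=\partial_v^2(\cI+\cV_\beta(t,\cdot))$ is called the solution of $\partial_ty=\partial_v^2(y^+)$ with initial data $\beta'$.
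\end{definition}

The function $\cV_\beta$ is non-negative and non-decreasing in $t$. Let $B$ be a standard two-sided Brownian motion. For $\lambda\in\R$ define
\[
\beta_\lambda(v)=\sqrt2\,B(v)+\lambda v,\qquad \kappa(\lambda)=\E\,\cV_{\beta_\lambda}(1,0).
\]

\begin{proposition}[Scaling function]\label{prop:F}
The function $\kappa$ is finite, positive and convex, and it is $C^1$ on $\R\setminus\{0\}$. The function
\[
F(\lambda)=\tfrac34\kappa(\lambda)+\tfrac14\lambda\kappa'(\lambda)\quad(\lambda\neq0),\qquad F(0)=\tfrac34\kappa(0),
\]
is continuous. Moreover $F(\lambda)\geq\lambda^+$, and $F(\lambda)-\lambda^+\to0$ as $|\lambda|\to\infty$.
\end{proposition}

\subsection{Decay of the activity}
Our main result is the following.

\begin{theorem}[Critical window]\label{thm:decay}
Let $t\to\infty$ and let $\rho=\rho(t)$ satisfy $4(\rho-\frac12)t^{1/4}\to\lambda\in\R$. Then
\[
t^{1/4}a_\rho(t)\to F(\lambda)\qquad\mbox{and}\qquad t^{1/4}\,\P_\rho\big(\eta_0(t)=\eta_1(t)=0\big)\to\frac{F(\lambda)-\lambda}2 .
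\]
In particular, $a_{1/2}(t)\sim\frac34\kappa(0)\,t^{-1/4}$.
\end{theorem}

Thus a system of density $\rho$ looks critical up to times of order $|\rho-\frac12|^{-4}$. For large $\lambda$, the approximation $F(\lambda)\approx\lambda$ agrees with the stationary activity $2(2\rho-1)(1-\rho)/\rho\approx4(\rho-\frac12)$.

The exponent depends on the initial correlations. In a configuration with a particle at the origin, let $X_k$, $k\in\Z$, be the ordered positions of the particles, with $X_0=0$.

\begin{theorem}[Correlated initial states]\label{thm:hurst}
Let $H\in(0,1)$ and let $\nu$ be translation invariant with density $1/2$. Assume that under $\nu(\,\cdot\mid\eta_0=1)$,
\begin{enumerate}[i)]
\item $\|2k-X_k\|_p\leq C_p|k|^H$ for all $k\in\Z$ and $p\geq1$;
\item $N^{-H}(2\lfloor Nv\rfloor-X_{\lfloor Nv\rfloor})$ converges in law, locally uniformly in $v$, to a non-zero multiple $\beta$ of fractional Brownian motion with Hurst index $H$.
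\end{enumerate}
Then $\E\,\cV_\beta(1,0)\in(0,\infty)$ and
\[
a_\nu(t)\sim\frac{1+H}2\;\E\,\cV_\beta(1,0)\;t^{-(1-H)/2}.
\]
\end{theorem}

\subsection{Critical fluctuations}
For $G\in C_c^\infty(\R)$, define the fluctuation field around the critical density by
\[
\cY^N_t(G)=\frac1{\sqrt N}\sum_{x\in\Z}\big(\eta_x(N^2t)-\tfrac12\big)G(x/N).
\]

\begin{theorem}[Fluctuation field]\label{thm:field}
Assume that $4(\rho_N-\frac12)\sqrt N\to\lambda$, and set
\[
Y_t(G)=\int_\R G''(u)\,\big[\cI(u/2)+\cV_{\beta_\lambda}(t,u/2)\big]\,du,\qquad \cI(v)=\int_0^v\beta_\lambda .
\]
The processes with laws $\P_{\rho_N}$ and the Brownian motion $B$ can be built on one probability space so that, for all $T>0$ and $G\in C_c^\infty(\R)$,
\[
\sup_{0\leq t\leq T}|\cY^N_t(G)-Y_t(G)|\longrightarrow0\quad\mbox{in probability}.
\]
\end{theorem}

Here $Y_0$ is a white noise of variance $1/4$ and mean $\lambda/4$. After the change of variable $u=2v$, Definition \ref{def:stefan} says that $Y$ solves $\partial_tY=4\partial_u^2(Y^+)$. In contrast with the supercritical case \cite{EZ}, the whole limiting trajectory is a function of $Y_0$.

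\subsection{Transience time}
On the ring $\Z/L\Z$, a configuration is \emph{frozen} if no two particles are adjacent, and \emph{ergodic} if no two empty sites are adjacent. Both properties are preserved by the dynamics. The \emph{transience time} $\cT_L$ is the first time at which one of them holds. We denote by $K$ the number of particles.

A continuous function $\beta$ on $[0,1]$ with $\beta(0)=0$ will be extended to $\R$ by
\begin{equation}\label{eq:periodic}
\beta(v+1)=\beta(v)+\theta,\qquad\theta=\beta(1).
\end{equation}
When $\theta>0$, we set $t^*(\beta)=\inf\{t:\ \cV_\beta(t,v)>0\mbox{ for all }v\}$.

\begin{theorem}[Transience time at the critical density]\label{thm:ring}
Let $L\to\infty$.
\begin{enumerate}[i)]
\item If $L$ is even and the initial configuration is uniform among those with $L/2$ particles, then
\[
\frac{\cT_L}{L^2\log L}\longrightarrow\frac1{8\pi^2}\quad\mbox{in probability}.
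\]
\item Under $\P_{1/2}(\,\cdot\mid K<L/2)$, the variable $\cT_L/(L^2\log L)$ converges in law to $\ell_B^2/(8\pi^2)$. Here $\ell_B$ is the length of the longest open subinterval of $[0,1]$ on which $B$ does not vanish.
\item Under $\P_{1/2}(\,\cdot\mid K>L/2)$, the variable $\cT_L/L^2$ converges in law to $t^*(\beta)/4$, where $\beta=\sqrt2B$ on $[0,1]$, conditioned on $B(1)>0$. This limit is almost surely positive and finite.
\end{enumerate}
\end{theorem}

\section{Mapping to the exclusion process with traps}\label{sec:mapping}

\subsection{Static mapping}
Label the particles in increasing order, with positions $X_k$, $k\in\Z$. Define
\[
h_k=2k-X_k,\qquad \xi_k=h_{k+1}-h_k\in\{1,0,-1,\dots\},\qquad \sigma_k=\xi_k^+={\bf 1}_{\{\xi_k=1\}}.
\]
There are $1-\xi_k$ empty sites between particles $k$ and $k+1$. We say that $k$ holds a \emph{walker} if $\xi_k=1$, and that $k$ is a \emph{trap} of depth $\xi_k^-$ if $\xi_k<0$. A configuration is frozen when it has no walker, and ergodic when it has no trap.

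A configuration of $K\geq3$ particles on the ring is lifted periodically to $\Z$. Then $\xi$ is $K$-periodic and its sum over a period is $2K-L$.

\subsection{Dynamic mapping}
The particles keep their order and their labels. Particle $k$ jumps to the right at rate $\sigma_{k-1}(1-\sigma_k)$ and to the left at rate $\sigma_k(1-\sigma_{k-1})$. This gives the following description of $\xi(t)$, from \cite{EM}. Each bond $(k-1,k)$ of $\Z$, or of $\Z/K\Z$, carries a rate one Poisson clock. When it rings, any walker at one end of the bond moves to the other end. A walker that lands on a trap is killed, and the depth of that trap decreases by one. We record two consequences.
\begin{itemize}
\item[(P1)] The depth $\xi_k^-(t)$ is non-increasing in $t$. In particular, a site that has held a walker is never a trap afterwards.
\item[(P2)] Walkers are never created. Until it is killed, each of them follows a \emph{stirring path}, that is, a path which crosses every adjacent bond that rings.
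\end{itemize}
The stirring path $Z^x$ started from $x$ is a random walk with generator $\Delta$. We need a version with killing of Liggett's inequality \cite[Chapter VIII]{Lig}.

\begin{lemma}\label{lem:negative}
Let $J$ be a set of sites and $f$ a bounded function. The variables $f(Z^x_t){\bf 1}\{Z^x_s\in J\ \forall s\leq t\}$, $x\in J$, have non-positive pairwise covariances.
\end{lemma}

\begin{proof}
Let $\phi(t,x)$ be the expectation of this variable. It solves $\partial_t\phi=\Delta\phi$ in $J$ and vanishes outside $J$. Let $\mathcal G$ be the generator of a pair of stirring paths. For $x\neq y$ in $J$,
\[
(\partial_t-\mathcal G)\big[\phi(t,x)\phi(t,y)\big]={\bf 1}_{\{|x-y|=1\}}\big(\phi(t,x)-\phi(t,y)\big)^2\geq0 .
\]
Hence $\phi(t-s,Z^x_s)\phi(t-s,Z^y_s)$, stopped when one of the paths leaves $J$, is a supermartingale. Comparing its expectations at $s=0$ and $s=t$ gives the claim.
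\end{proof}

Our main object is the occupation time
\[
U_k(t)=\int_0^t\sigma_k(s)\,ds .
\]
The drift of $h_k$ is $\sigma_k-\sigma_{k-1}$, and its total jump rate is $|\sigma_k-\sigma_{k-1}|$. Therefore
\begin{equation}\label{eq:h}
h_k(t)=h_k(0)+U_k(t)-U_{k-1}(t)+M_k(t),
\end{equation}
where the $M_k$ are martingales with jumps of size one. They have no common jumps, the index being taken modulo $K$ on the ring, and
\begin{equation}\label{eq:bracket}
d\langle M_k\rangle_t\leq dt,\qquad \langle M_k\rangle_t\leq U_k(t)+U_{k-1}(t).
\end{equation}
We use the Burkholder--Rosenthal inequality in the following form. If $M$ is a martingale with $M_0=0$ and jumps bounded by one, and $p\geq2$, then
\begin{equation}\label{eq:BDG}
\big\|\sup_{s\leq t}|M_s|\big\|_p\leq C_p\big(1+\|\langle M\rangle_t\|_{p/2}^{1/2}\big).
\end{equation}

\subsection{Translation invariant states}
Let $\nu$ be translation invariant on $\Z$ with density $\rho>0$. Set $\P^\circ_\nu=\P_\nu(\,\cdot\mid\eta_0(0)=1)$, with the labelling $X_0(0)=0$. Under this Palm measure the initial gaps form a stationary sequence, so the law of $\xi(\cdot)$ is invariant under shifts of the label.

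\begin{lemma}\label{lem:palm}
We have
\[
\P_\nu\big(\eta_0(t)=\eta_1(t)=1\big)=\rho\,\E^\circ_\nu[\sigma_0(t)],\qquad a_\nu(t)=2\rho\,\E^\circ_\nu\big[\sigma_0(t)-\sigma_0(t)\sigma_1(t)\big].
\]
\end{lemma}

\begin{proof}
Let $f_k$ be either $\sigma_k(t)$ or $|\sigma_k(t)-\sigma_{k-1}(t)|$. The two left-hand sides are equal to $\E_\nu\sum_kf_k{\bf 1}_{\{X_k(t)=0\}}$, for the first and the second choice respectively. By translation invariance this equals
\[
\sum_x\E_\nu\sum_kf_k{\bf 1}_{\{X_k(0)=x,\,X_k(t)=0\}}=\sum_x\E_\nu\sum_kf_k{\bf 1}_{\{X_k(0)=0,\,X_k(t)=-x\}}=\rho\,\E^\circ_\nu[f_0].
\]
Finally, $|\sigma_0-\sigma_{-1}|=\sigma_0+\sigma_{-1}-2\sigma_0\sigma_{-1}$.
\end{proof}

The next lemma lets us pass from occupation times to fixed times.

\begin{lemma}\label{lem:pairs}
The function $t\mapsto\E^\circ_\nu[\sigma_0(t)]$ is non-increasing. There is a universal constant $C$ such that, for $t\geq1$,
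\[
\E^\circ_\nu[\sigma_0(t)\sigma_1(t)]\leq Ct^{-2}\,\E^\circ_\nu[U_0(t)^2]+Ct^{-3/2}\,\E^\circ_\nu[U_0(t)].
\]
\end{lemma}

\begin{proof}
For $s\geq r$, let $\sigma^r(s)$ be obtained by moving the walkers present at time $r$ along their stirring paths, without killing. By (P2), $\sigma(s)\leq\sigma^r(s)$. Taking expectations proves the first claim.

Let $f_k=\sum_jq_{t/2}(j-k)\sigma_j(t/2)$. Apply Lemma \ref{lem:negative}, with $J=\Z$, to the stirring paths run backwards from time $t$ to time $t/2$. This gives
\[
\E^\circ_\nu[\sigma_0(t)\sigma_1(t)]\leq\E^\circ_\nu\big[\sigma^{t/2}_0(t)\sigma^{t/2}_1(t)\big]\leq\E^\circ_\nu[f_0f_1]\leq\E^\circ_\nu[f_0^2].
\]
For each $r\leq t/2$,
\begin{equation}\label{eq:f0}
0\leq f_0\leq\sum_jq_{t/2}(j)\sigma^r_j(t/2)=\sum_jq_{t-r}(j)\sigma_j(r)+D_r,
\end{equation}
where $D_r$ has mean zero given the past at time $r$. The middle expression is the sum of $q_{t/2}$ over the endpoints of the stirring paths of the walkers. Lemma \ref{lem:negative} and stationarity therefore give
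\[
\E^\circ_\nu[D_r^2]\leq\E^\circ_\nu[\sigma_0(r)]\sum_jq_{t/2}(j)^2\leq Ct^{-1/2}\,\E^\circ_\nu[\sigma_0(r)].
\]
We also have $q_{t-r}(j)\leq\bar q(j):=Ct^{-1/2}(1+j^2/t)^{-1}$, and $\sum_j\bar q(j)\leq C$. Averaging \eqref{eq:f0} over $r\in[0,t/2]$ yields
\[
f_0\leq\frac2t\sum_j\bar q(j)U_j(t)+\frac2t\int_0^{t/2}D_r\,dr .
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Occupation times and optimal stopping}
Define $I_k$ by $I_0=0$ and $I_k-I_{k-1}=h_k(0)$, so that $\Delta I_k=\xi_k(0)$. Set
\[
V_k(t)=\sup_{\tau\leq t}\Ew_k[I_{S_\tau}]-I_k=\sup_{\tau\leq t}\Ew_k\int_0^\tau\xi_{S_r}(0)\,dr\ \in[0,t].
\]
This quantity depends only on the initial configuration. The following estimate requires no stationarity.

\begin{proposition}\label{prop:compare}
Consider the process on $\Z$ or on a ring, with any initial law such that $\sup_k\E|\xi_k(0)|<\infty$. Let $p\geq2$ and $t\geq1$, and set $\Gamma=t^{1/4+2/p}$. Then
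\[
\sup_k\Big\|\sup_{s\leq t}|U_k(s)-V_k(s)|\Big\|_p\leq C_p\Big(\Gamma\,\sup_k\|V_k(t)\|_p^{1/2}+\Gamma^2\Big),
\]
where $C_p$ depends only on $p$.
\end{proposition}

\begin{proof}
Take the gradient of \eqref{eq:h} and use $\sigma=\xi+\xi^-$. For almost every $s$,
\begin{equation}\label{eq:obstacle}
\partial_sU_k=\Delta U_k+\xi_k(0)+\xi_k^-(s)+M_{k+1}(s)-M_k(s).
\end{equation}
Let $R$ be the solution of $\partial_sR_k=\Delta R_k+M_{k+1}-M_k$, $R(0)=0$, given by Duhamel's formula. Put $R^*_k=\sup_{s\leq t}|R_k(s)|$ and $\mathsf u=\sup_k\|U_k(t)\|_p\leq t$.

\smallskip
\noindent{\bf Step 1.} We prove that
\begin{equation}\label{eq:Rstar}
\sup_k\|R^*_k\|_p\leq C_p\,t^{1/4+1/p}(1+\mathsf u)^{1/2}.
\end{equation}
Consider first the process on $\Z$. Write $\nabla q_s(m)=q_s(m+1)-q_s(m)$ and $\gamma_s=\int_0^s\nabla q_r\,dr$. By summation by parts and Fubini's theorem,
\[
R_k(s)=\sum_j\int_0^s\gamma_{s-r}(k-j)\,dM_j(r),\qquad \partial_sR_k(s)=\sum_j\int_0^s\nabla q_{s-r}(k-j)\,dM_j(r).
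\]
Since $\gamma_s(m)-\gamma_s(m-1)=q_s(m)-{\bf 1}_{\{m=0\}}$, we have $\gamma_s(m)=\Pw_0(S_s\leq m)-{\bf 1}_{\{m\geq0\}}$. Consequently
\begin{equation}\label{eq:kernel}
|\gamma_s|\leq1,\qquad\sum_m\sup_{s\leq t}|\gamma_s(m)|\leq\sum_m\Pw_0(S^*_t\geq|m|)\leq C\sqrt t,\qquad\int_0^\infty\sum_m\nabla q_s(m)^2ds\leq\frac12 .
\end{equation}
The last bound comes from $\partial_s\sum_mq_s(m)^2=-2\sum_m\nabla q_s(m)^2$.

On the ring we group the indices $j$ modulo $K$, which replaces $q$ and $\gamma$ by their periodizations. The three bounds \eqref{eq:kernel} remain valid. For the first one, note that the periodized $\gamma_s$ has mean zero and oscillation at most one.

Fix $s\leq t$. As a function of its upper limit, the stochastic integral giving $R_k(s)$ is a martingale with jumps at most one. By \eqref{eq:bracket} its bracket is at most $\sum_j\sup_{r\leq t}|\gamma_r(k-j)|\,(U_j(t)+U_{j-1}(t))$. Thus \eqref{eq:BDG} and \eqref{eq:kernel} give $\|R_k(s)\|_p\leq C_pt^{1/4}(1+\mathsf u)^{1/2}$. The bracket of the second integral is at most $1/2$, so $\|\partial_sR_k(s)\|_p\leq C_p$ for all $s$. Now \eqref{eq:Rstar} follows from
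\[
R_k^*\leq\max_{n=0,\dots,\lfloor t\rfloor}\Big(|R_k(n)|+\int_n^{n+1}|\partial_sR_k|\,ds\Big).
\]

\smallskip
\noindent{\bf Step 2.} Fix a realization of the particle system. By the Borel--Cantelli lemma we may assume that $R_k^*$ and $\xi_k(0)$ grow at most polynomially in $k$. By \eqref{eq:obstacle}, $(\partial_s-\Delta)(U-R)=\xi(0)+\xi^-(s)$. For $s\leq t$ and a stopping time $\tau\leq s$ of the walk $S$, Dynkin's formula gives
\begin{multline*}
U_k(s)-\Ew_k\int_0^\tau\xi_{S_r}(0)\,dr\\
=\Ew_k\Big[U_{S_\tau}(s-\tau)+\int_0^\tau\xi^-_{S_r}(s-r)\,dr\Big]+R_k(s)-\Ew_k\big[R_{S_\tau}(s-\tau)\big].
\end{multline*}
The first expectation on the right is non-negative for every $\tau$. It vanishes for
\[
\tau=\inf\{r\geq0:\ U_{S_r}(s-r)=0\}\leq s .
\]
Indeed $U_{S_\tau}(s-\tau)=0$ by right continuity, and by (P1), $U_j(r)>0$ implies $\xi_j^-(r)=0$. These two facts give a lower and an upper bound on $U_k(s)-V_k(s)$, namely
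\begin{equation}\label{eq:pathwise}
\sup_{s\leq t}|U_k(s)-V_k(s)|\leq2\,\Ew_k\Big[\max_{|j-k|\leq S^*_t}R^*_j\Big].
\end{equation}

\smallskip
\noindent{\bf Step 3.} Let $\mathsf e\leq t$ be the left-hand side in the proposition, and let $\mathsf v=\sup_k\|V_k(t)\|_p$. By \eqref{eq:pathwise}, Minkowski's inequality and \eqref{eq:Rstar},
\[
\mathsf e\leq2\,\Ew_0\big[(2S^*_t+1)^{1/p}\big]\sup_j\|R^*_j\|_p\leq C_p\Gamma(1+\mathsf u)^{1/2}\leq C_p\Gamma\big(1+\mathsf v^{1/2}+\mathsf e^{1/2}\big).
\]
Since $C_p\Gamma\mathsf e^{1/2}\leq(\mathsf e+C_p^2\Gamma^2)/2$ and $\Gamma\geq1$, the result follows.
\end{proof}

\section{Proof of Theorems \ref{thm:decay}, \ref{thm:hurst} and \ref{thm:field}}\label{sec:line}

\subsection{Scaling limit of the occupation times}
Let $N\geq1$ tend to infinity along a sequence of real numbers. For each $N$, consider a process on $\Z$, or on a ring with $K=N$ particles. We call the initial conditions \emph{admissible}, with index $H\in(0,1)$ and limit $\beta$, if
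\begin{itemize}
\item[(A1)] $\|h_0(0)\|_p+\|h_j(0)-h_k(0)\|_p\leq C_pN^H(1+|j-k|/N)$ for all $j,k$ and all $p\geq1$;
\item[(A2)] $N^{-H}h_{\lfloor Nv\rfloor}(0)$ converges in law, locally uniformly in $v$, to a continuous process $\beta$.
\end{itemize}

\begin{proposition}\label{prop:limit}
For admissible initial conditions, and for all $T,p\geq1$,
\begin{equation}\label{eq:Umoment}
\sup_k\|U_k(N^2T)\|_p\leq C_{p,T}N^{1+H}.
\end{equation}
The function $\cV_\beta$ is almost surely continuous. On a suitable probability space, $N^{-1-H}I_{\lfloor Nv\rfloor}\to\cI(v)$ locally uniformly almost surely, and for all $A,T$,
\begin{equation}\label{eq:Ulimit}
\sup_{t\leq T,\,|v|\leq A}\big|N^{-1-H}U_{\lfloor Nv\rfloor}(N^2t)-\cV_\beta(t,v)\big|\longrightarrow0\quad\mbox{in probability}.
\end{equation}
In particular, $N^{-1-H}\E\,U_{\lfloor Nv\rfloor}(N^2t)\to\E\,\cV_\beta(t,v)$ for all $t$ and $v$.
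\end{proposition}

Let $\mathcal C$ be the separable Banach space of continuous functions with $f(v)=o(|v|^5)$ at infinity, normed by $\sup_v|f(v)|/(1+|v|)^5$. The following standard lemma is proved in Appendix \ref{app:stopping}.

\begin{lemma}\label{lem:stopping}
Let $S^N_t=S_{N^2t}/N$. If $f_N\to f$ in $\mathcal C$, then
\[
\sup_{\tau\leq t}\Ew_0f_N(v+S^N_\tau)\longrightarrow\sup_{\tau\leq t}\Ew_0f(v+W_\tau)
\]
locally uniformly in $(t,v)\in[0,\infty)\times\R$, and the limit is continuous.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Since $\Ew_k[S_\tau]=k$, we may subtract $h_k(0)(S_\tau-k)$ from $I_{S_\tau}-I_k$ in the definition of $V_k$. This gives
\[
V_k(t)\leq\Ew_k\sum_{|j-k|\leq S^*_t}|h_j(0)-h_k(0)| .
\]
By (A1), $\sup_k\|V_k(N^2T)\|_p\leq CN^{1+H}$. Proposition \ref{prop:compare} then yields
\[
\sup_k\Big\|\sup_{t\leq N^2T}|U_k(t)-V_k(t)|\Big\|_p\leq CN^{1+H/2+8/p}.
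\]
Take $p>18/H$. We obtain \eqref{eq:Umoment} for such $p$, hence for all $p$. Taking a maximum over $O(N)$ labels costs a factor $O(N^{1/p})$, so that
\begin{equation}\label{eq:UV}
N^{-1-H}\sup_{t\leq N^2T,\,|k|\leq AN+1}|U_k(t)-V_k(t)|\longrightarrow0\quad\mbox{in }L^p.
\end{equation}

Let $I^N(v)=\int_0^vN^{-H}h_{\lceil Nw\rceil}(0)\,dw$, so that $I^N(k/N)=N^{-1-H}I_k$. By (A2), $I^N$ converges in law to $\cI$ locally uniformly. By (A1), $\E\sup_{|v|\leq n}|I^N(v)|\leq Cn^2$ for $n\geq1$, and therefore $\E\sup_v|I^N(v)|/(1+|v|)^4\leq C$. Hence $I^N$ converges in law to $\cI$ in $\mathcal C$. The function $I^N$ determines the initial configuration, so by Skorokhod's theorem we may assume that this convergence is almost sure. Lemma \ref{lem:stopping} shows that $N^{-1-H}V_{\lfloor Nv\rfloor}(N^2t)\to\cV_\beta(t,v)$ locally uniformly, and \eqref{eq:Ulimit} follows from \eqref{eq:UV}. The expectations converge because of \eqref{eq:Umoment}.
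\end{proof}

\subsection{Proof of Theorems \ref{thm:decay} and \ref{thm:hurst}}
Consider translation invariant laws $\nu_N$ with densities $\rho_N\to1/2$, whose Palm measures are admissible with index $H$ and limit $\beta$. Set $\Theta(t)=\E\,\cV_\beta(t,0)$. By Lemma \ref{lem:pairs}, the functions $t\mapsto N^{-1-H}\E^\circ_{\nu_N}U_0(N^2t)$ are concave. They converge to $\Theta$ by Proposition \ref{prop:limit}, so $\Theta$ is concave.

Suppose that $\Theta$ is differentiable at $1$. By concavity the derivatives converge at that point, that is, $N^{1-H}\E^\circ_{\nu_N}[\sigma_0(N^2)]\to\Theta'(1)$. Lemma \ref{lem:pairs} and \eqref{eq:Umoment} give
\[
\E^\circ_{\nu_N}[\sigma_0(N^2)\sigma_1(N^2)]\leq CN^{2H-2}=o(N^{H-1}).
\]
By Lemma \ref{lem:palm} we conclude that
\begin{equation}\label{eq:conclusion}
N^{1-H}a_{\nu_N}(N^2)\to\Theta'(1),\qquad N^{1-H}\,\P_{\nu_N}\big(\eta_0(N^2)=\eta_1(N^2)=1\big)\to\tfrac12\Theta'(1).
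\end{equation}
We will also use the bound obtained from the choices $\tau=0$ and $\tau=1$:
\begin{equation}\label{eq:positive}
\cV_\beta(1,0)\geq\big(\Ew_0\,\cI(W_1)\big)^+=\Big(\int_0^\infty\big(\beta(w)-\beta(-w)\big)\Pw_0(W_1>w)\,dw\Big)^+ .
\end{equation}
In both theorems the integral is a non-degenerate Gaussian variable, so $\Theta(1)>0$.

\begin{proof}[Proof of Proposition \ref{prop:F} and Theorem \ref{thm:decay}]
Let $N=\sqrt t$. Under $\P^\circ_\rho$ the variables $\xi_k(0)$ are independent, and equal to $1-j$ with probability $\rho(1-\rho)^j$, $j\geq0$. Their mean $m=(2\rho-1)/\rho$ satisfies $m\sqrt N\to\lambda$. Their variance $(1-\rho)/\rho^2$ tends to $2$, and each of their moments is bounded. By Rosenthal's inequality and Donsker's theorem, the initial conditions are admissible with $H=1/2$ and $\beta=\beta_\lambda$.

Let $\cI^0(v)=\sqrt2\int_0^vB$. Since $\Ew_0[W_\tau^2]=2\Ew_0[\tau]$,
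\[
\Theta(s)=\E\sup_{\tau\leq s}\Ew_0\big[\cI^0(W_\tau)+\lambda\tau\big]=s^{3/4}\kappa(\lambda s^{1/4}),
\]
where the second equality is Brownian scaling. The first equality shows that $\kappa$ is convex. It is finite because $\E\,\Ew_0\sup_{s\leq1}|\cI^0(W_s)|<\infty$, and positive by \eqref{eq:positive}.

Let $\kappa'_-\leq\kappa'_+$ be the one-sided derivatives of $\kappa$. The right derivative of $\Theta$ at $1$ minus its left derivative is $\frac14|\lambda|(\kappa'_+(\lambda)-\kappa'_-(\lambda))\geq0$. Since $\Theta$ is concave, this difference is zero. Hence $\kappa$ is differentiable, and so $C^1$, away from $0$, and $\Theta'(1)=F(\lambda)$ for every $\lambda$. The function $F$ is continuous at $0$ because $\kappa'$ is locally bounded.

Theorem \ref{thm:decay} now follows from \eqref{eq:conclusion} and the identity
\[
\P_\rho\big(\eta_0(t)=\eta_1(t)=0\big)=\P_\rho\big(\eta_0(t)=\eta_1(t)=1\big)-(2\rho-1).
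\]

It remains to compare $F(\lambda)$ with $\lambda^+$. The concave function $\Theta(s)-\lambda^+s$ vanishes at $0$. It is non-negative on $[0,\infty)$, as the choices $\tau=0$ and $\tau=s$ show. Thus $0\leq F(\lambda)-\lambda^+\leq\kappa(\lambda)-\lambda^+$. Moreover,
\[
\kappa(\lambda)-\lambda^+\leq\E\,\Ew_0\sup_{s\leq1}\big[\cI^0(W_s)+\lambda s-\lambda^+\big].
\]
By dominated convergence the right-hand side tends to $0$ as $\lambda\to-\infty$, and to $\E\,\Ew_0\,\cI^0(W_1)=0$ as $\lambda\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurst}]
Take $\nu_N=\nu$ and $N=\sqrt t$. The assumptions and the stationarity of the gaps give (A1) and (A2). By self-similarity, $\Theta(s)=s^{(1+H)/2}\Theta(1)$. We have $\Theta(1)\in(0,\infty)$ by \eqref{eq:positive} and \eqref{eq:Umoment}, and \eqref{eq:conclusion} concludes the proof.
\end{proof}

\subsection{Mapping estimate and proof of Theorem \ref{thm:field}}
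Under $\P_{\rho_N}$, give label $0$ to the first particle at or to the right of the origin. Then $h_0(0)$ has geometric tails. The gaps are as in the proof of Theorem \ref{thm:decay}, except for $\xi_{-1}(0)$, which also has exponential tails. The initial conditions are therefore admissible with $H=1/2$ and $\beta=\beta_\lambda$. We work on the probability space of Proposition \ref{prop:limit}. Following the strategy of \cite{EZ}, we first locate the tagged particles uniformly in time.

\begin{lemma}\label{lem:positions}
For all $A,T>0$, the variable $h^*=\sup\{|h_k(t)|:\ t\leq N^2T,\ |k|\leq AN\}$ satisfies $N^{-3/4}h^*\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $\delta>0$, let $n=\lfloor\delta N^{3/4}\rfloor$, and set $\bar h_k=n^{-1}\sum_{j=k+1}^{k+n}h_j$. Since $h_{j+1}-h_j\leq1$, we have $\bar h_k-n\leq h_k\leq\bar h_{k-n}+n$. By \eqref{eq:h},
\[
\bar h_k(t)=\bar h_k(0)+\frac{U_{k+n}(t)-U_k(t)}n+\frac1n\sum_{j=k+1}^{k+n}M_j(t).
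\]
We bound the three terms in probability, uniformly over $t\leq N^2T$ and $|k|\leq2AN$. The first is $O(N^{1/2})$ by (A2). The second is $o(N^{3/2})/n=o(N^{3/4})$, by \eqref{eq:Ulimit} and the continuity of $\cV_\beta$. For the third, \eqref{eq:bracket} and \eqref{eq:BDG} show that its supremum in time has $L^p$ norm $O(N/\sqrt n)=O(N^{5/8})$. Its maximum over $k$ is then $O(N^{5/8+1/p})$, which is $o(N^{3/4})$ for $p>8$. Hence $h^*\leq2\delta N^{3/4}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Let $G$ be supported in $[-A,A]$. If $h^*\leq N^{3/4}$ and $N$ is large, particles $\pm\lfloor AN\rfloor$ stay on either side of $[-AN,AN]$ up to time $N^2T$. Since the particles are ordered, only the labels $|k|\leq AN$ contribute to $\sum_x\eta_xG(x/N)=\sum_kG((2k-h_k)/N)$. We also have $\sum_kG(2k/N)-\frac12\sum_xG(x/N)=O(1)$. Taylor's formula gives, uniformly in $t\leq T$,
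\[
\cY^N_t(G)=-N^{-3/2}\sum_kG'(2k/N)\,h_k(N^2t)+O\big(N^{-3/2}(h^*)^2+N^{-1/2}\big).
\]
The error vanishes in probability by Lemma \ref{lem:positions}. By \eqref{eq:h} and a summation by parts, the main term equals
\[
N^{-3/2}\sum_k\Big[G'\big(\tfrac{2k+2}N\big)-G'\big(\tfrac{2k}N\big)\Big]\big(I_k+U_k(N^2t)\big)-N^{-3/2}\sum_kG'\big(\tfrac{2k}N\big)M_k(N^2t).
\]
By Proposition \ref{prop:limit}, the first sum converges in probability, uniformly in $t\leq T$, to
\[
2\int_\R G''(2v)\big(\cI(v)+\cV_\beta(t,v)\big)dv=Y_t(G).
\]
The second sum is a martingale. By \eqref{eq:bracket} and \eqref{eq:Umoment}, its variance at time $T$ is $O(N^{-3}\cdot N\cdot N^{3/2})=O(N^{-1/2})$. Doob's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

Let $\beta$ satisfy \eqref{eq:periodic}. Then $\cI(v)-\theta v^2/2$ is the sum of a linear and a $1$-periodic function, and $\cV_\beta(t,\cdot)$ is $1$-periodic. When $\theta\leq0$, let $\hI$ be the least concave majorant of $\cI$ on $\R$, and let $\ell=\ell(\beta)$ be the largest length of a component of $\{\hI>\cI\}$. We call $\beta$ \emph{regular} in the following two cases:
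\begin{itemize}
\item $\theta=0$ and $\ell=1$;
\item $\theta<0$ and $\hI$ is not affine on any interval longer than $\ell$.
\end{itemize}
When $K<L/2$, the process ends in a frozen configuration. Cutting the ring at every bond whose two sites are empty splits this configuration into words $0(10)^n$, $n\geq0$. Let $\Lambda_L$ be the length of the longest word.

We first state a result for deterministic initial configurations, and then two lemmas, which are proved in Appendices \ref{app:majorant} and \ref{app:frozen}.

\begin{proposition}\label{prop:ring}
Consider deterministic initial configurations on $\Z/L\Z$, with $L\to\infty$ and $h_0(0)=0$. Assume that $K^{-1/2}h_{\lfloor Kv\rfloor}(0)$ converges uniformly on $[0,1]$ to a continuous function $\beta$. The following limits hold in probability.
\begin{enumerate}[i)]
\item Suppose that $\beta$ is regular, and that either $\theta<0$ or $2K=L$. Then
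\[
\frac{\cT_L}{K^2\log K}\longrightarrow\frac{\ell^2}{2\pi^2}.
\]
If $\theta<0$, then also $\Lambda_L/L\to\ell$.
\item If $\theta>0$, then $\cT_L/K^2\to t^*(\beta)<\infty$. Moreover $t^*(\beta)>0$ unless $\beta$ is non-decreasing.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:majorant}
Let $\theta\leq0$.
\begin{enumerate}[a)]
\item The function $\hI-\cI$ is continuous and $1$-periodic. We have $\ell\leq1$, and $\ell<1$ if $\theta<0$.
\item As $t\to\infty$, $\cV_\beta(t,v)$ increases to $\hI(v)-\cI(v)$. If this limit is positive, it is not attained at any finite $t$.
\item If on $[0,1]$ the function $\beta/\sqrt2$ is a Brownian motion or a Brownian bridge, then $\beta$ is almost surely regular on the event $\{\theta\leq0\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:frozen}
Under $\P_{1/2}(\,\cdot\mid K<L/2)$, the variable $\Lambda_L/L$ converges in law to $\ell_B$.
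\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The path $L^{-1/2}\sum_{0\leq x<Lu}(2\eta_x(0)-1)$, $u\in[0,1]$, converges in law to a Brownian bridge in case i), and to a Brownian motion under $\P_{1/2}$. By Skorokhod's theorem we may assume almost sure uniform convergence. Denote the limit by $\beta/\sqrt2$.

Give label $0$ to the first particle at or to the right of the origin. Then $K/L\to1/2$ and $\max_{0\leq k\leq K}|X_k(0)-2k|=o(L)$. At time $0$ we also have
\[
h_k-h_0=\sum_{X_0\leq x<X_k}(2\eta_x-1).
\]
After a rotation of the ring, the assumptions of Proposition \ref{prop:ring} therefore hold almost surely. We apply it conditionally on the initial configurations.

Part i) follows from Lemma \ref{lem:majorant} c). Under $\P_{1/2}$ we have $\theta\neq0$ almost surely, and $2K-L$ eventually has the sign of $\theta$. On $\{\theta<0\}$, the difference
\[
\frac{\cT_L}{L^2\log L}-\frac1{8\pi^2}\Big(\frac{\Lambda_L}L\Big)^2
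\]
tends to zero in probability, so ii) follows from Lemma \ref{lem:frozen}. Part iii) follows from Proposition \ref{prop:ring} ii), since Brownian paths are not monotone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ring}]
We have $(2K-L)/\sqrt K\to\theta$. The initial conditions are admissible with $N=K$ and $H=1/2$, so Proposition \ref{prop:limit} applies. Below, ``with high probability'' means with probability tending to one. Let $\mathcal N(s)$ be the number of walkers at time $s$. It is non-increasing, so \eqref{eq:Ulimit} gives, for each $t>0$,
\begin{equation}\label{eq:number}
\frac{\mathcal N(K^2t)}{\sqrt K}\leq\frac1{tK^{5/2}}\sum_{k=1}^KU_k(K^2t)\longrightarrow\frac1t\int_0^1\cV_\beta(t,v)\,dv\quad\mbox{in probability}.
\end{equation}
Steps 1--3 prove i), and Step 4 proves ii). We fix a small $\eps>0$.

\smallskip
\noindent{\bf Step 1: lower bound.} We may assume $\ell>0$. Let $(a,b)$ be a component of $\{\hI>\cI\}$ of length $\ell$. Let $J=[a+\eps,b-\eps]$, and let $J'$ be the middle half of $J$. By Lemma \ref{lem:majorant} b), continuity and compactness, there are $t_0<t_1$ such that
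\[
\min_J\cV_\beta(t_0,\cdot)>0\qquad\mbox{and}\qquad\int_{J'}\big(\cV_\beta(t_1,v)-\cV_\beta(t_0,v)\big)dv>0 .
\]
By \eqref{eq:Ulimit} and (P1), the following two facts hold with high probability. First, $KJ$ contains no trap from time $K^2t_0$ on. Second, at some time in $[K^2t_0,K^2t_1]$ there are at least $c\sqrt K$ walkers in $KJ'$. We apply the strong Markov property at the first time when $KJ$ has no trap and $KJ'$ holds that many walkers.

The function $\sin(\pi x/n)$ is a Dirichlet eigenfunction of $-\Delta$ on $\{0,\dots,n\}$, with eigenvalue $2-2\cos(\pi/n)\leq\pi^2/n^2$. Hence each of these walkers stays in $KJ$ for a further time $s$ with probability at least $c\exp(-\pi^2s/((\ell-2\eps)K)^2)$. Choose
\[
s=(1-\eps)\frac{(\ell-2\eps)^2}{2\pi^2}K^2\log K .
\]
The number of walkers that stay has mean at least $cK^{\eps/2}$. By Lemma \ref{lem:negative} its variance is at most its mean, so it is positive with high probability. A walker that stays in $KJ$ is not killed. Since $2K-L\leq0$, a trap is present whenever a walker is. Hence $\cT_L>s$ with high probability.

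\smallskip
\noindent{\bf Step 2: permanent traps when $\theta<0$.} Take $\eps$ so small that $\ell+\eps<1$. For $0\leq i\leq1/\eps$, let $Q_i=(i\eps,\,i\eps+\ell+\eps)$, and let $\psi_i:\R\to[0,1]$ be smooth and positive exactly on $Q_i$. By regularity the concave function $\hI$ is not affine on $Q_i$. So there is $c>0$ such that $\int\psi_i''\,\hI\leq-3c$ for all $i$.

By \eqref{eq:h}, $\xi_k(s)=\Delta(I+U(s))_k+M_{k+1}(s)-M_k(s)$. Summing by parts and using Proposition \ref{prop:limit}, we get
\[
\frac1{\sqrt K}\sum_k\psi_i(k/K)\,\xi_k(K^2t)\longrightarrow\int\psi_i''\,\big(\cI+\cV_\beta(t,\cdot)\big)\quad\mbox{in probability}.
\]
Here the martingale term has variance $O(K^{-1/2})$, by \eqref{eq:bracket} and \eqref{eq:Umoment}. By Lemma \ref{lem:majorant}, we can fix $t_2$ so large that for $t=t_2$ this limit is below $-2c$ for all $i$, while the limit in \eqref{eq:number} is below $c$.

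With high probability, the total depth of the traps in each $KQ_i$ at time $K^2t_2$ then exceeds the total number of walkers. Each unit of depth that disappears kills one walker. Thus each $KQ_i$ contains a site that remains a trap forever, and so does every interval of length $(\ell+2\eps)K$.

Together with Step 1, this shows that the largest distance $n$ between consecutive traps of the final configuration satisfies $n/K\to\ell$ in probability. Since $\Lambda_L=2n+1$, we obtain $\Lambda_L/L\to\ell$.

\smallskip
\noindent{\bf Step 3: upper bound.} If $2K=L$, set $t_2=1$. Suppose that $\cT_L>K^2t_2+s$. Then some walker is alive at time $K^2t_2+s$. We claim that the range of its stirring path during $[K^2t_2,K^2t_2+s]$, lifted to $\Z$, has diameter at most $(\ell+2\eps)K$. When $\theta<0$ this holds on the event of Step 2. When $2K=L$ we have $\ell=1$. Some trap is still present, it was a trap at all earlier times by (P1), and the walker has never visited it. This proves the claim.

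For $K$ large, the probability that a random walk has such a small range during a time $s$ is at most
\[
C_\eps\exp\Big(-\frac{\pi^2s}{(\ell+6\eps)^2K^2}\Big).
\]
Indeed, the range must lie in one of $O(1/\eps)$ fixed intervals of length $(\ell+3\eps)K$. Enlarge such an interval by $\eps K$ on each side. The principal Dirichlet eigenfunction of the larger interval is bounded below on the smaller one, which gives the bound.

By \eqref{eq:number}, with high probability there are at most $C\sqrt K$ walkers at time $K^2t_2$. Take $s=(1+\eps)(\ell+6\eps)^2K^2\log K/(2\pi^2)$. A union bound over these walkers gives $\P(\cT_L>K^2t_2+s)\leq CK^{-\eps/2}+o(1)$. Since $\eps$ is arbitrary, i) is proved.

\smallskip
\noindent{\bf Step 4: the case $\theta>0$.} Let $g_t(v)=\Ew_v\cI(W_t)-\cI(v)$. Then
\[
\cV_\beta(t,\cdot)\geq g_t^+,\qquad g_t\geq\theta t-C,\qquad\int_0^1g_t=\theta t .
\]
In particular $t^*=t^*(\beta)$ is finite. If $t>t^*$, then $\min_v\cV_\beta(t,v)>0$. By \eqref{eq:Ulimit} and (P1), with high probability no trap is left at time $K^2t$, so $\cT_L\leq K^2t$.

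If $t<t^*$, choose $t'\in(t,t^*)$ and $v$ with $\cV_\beta(t',v)=0$. On the event $\{\cT_L\leq K^2t\}$, at time $K^2t$ there is no trap and there are $2K-L\geq c\sqrt K$ walkers. By the local limit theorem, each of them spends an expected time at least $cK$ at $\lfloor Kv\rfloor$ during $[K^2t,K^2t']$. Hence
\[
c\,\P(\cT_L\leq K^2t)\leq K^{-3/2}\,\E\,U_{\lfloor Kv\rfloor}(K^2t')\longrightarrow\cV_\beta(t',v)=0 .
\]
This proves that $\cT_L/K^2\to t^*$.

Finally, suppose that $t^*=0$. After time $\cT_L$ we have $\mathcal N=2K-L$, so \eqref{eq:Ulimit} gives $\int_0^1(\cV_\beta(t,\cdot)-\cV_\beta(\delta,\cdot))=\theta(t-\delta)$ for $0<\delta<t$. Letting $\delta\to0$, we get $\int_0^1g_t^+\leq\theta t=\int_0^1g_t$, and thus $g_t\geq0$. Since $g_t/t\to\beta'$ in the sense of distributions as $t\to0$, the function $\beta$ is non-decreasing.
\end{proof}

\appendix
\section{Limiting objects and frozen states}

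\subsection{Proof of Lemma \ref{lem:stopping}}\label{app:stopping}
The expectation $\Ew_0\sup_{s\leq t}(1+|v+S^N_s|)^5$ is bounded uniformly in $N\geq1$ and locally uniformly in $(t,v)$, and the same holds for $W$. Both values are therefore Lipschitz functions of the payoff in $\mathcal C$, with locally uniform constants. By density we may assume that $f_N=f$ is compactly supported and Lipschitz, say with constant one.

For bounded stopping times $\tau\leq\tau'\leq\tau+\delta$ we have $\Ew_0(S^N_{\tau'}-S^N_\tau)^2\leq2\delta$, and likewise for $W$. So all the values are $1$-Lipschitz in $v$ and uniformly $\frac12$-H\"older in $t$, and it suffices to prove pointwise convergence.

Let $\delta=t/n$. By the same inequality, restricting $\tau$ to $\{0,\delta,\dots,t\}$ changes each value by at most $\sqrt{2\delta}$. The restricted value is $w_n(v)$, where
\[
w_0=f,\qquad w_{i+1}(v)=\max\big(f(v),\ \Ew_0w_i(v+S^N_\delta)\big),
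\]
with $W_\delta$ in place of $S^N_\delta$ in the Brownian case. All the $w_i$ are $1$-Lipschitz, and $S^N_\delta$ converges to $W_\delta$ in the Wasserstein distance of order one. Hence the restricted values converge as $N\to\infty$. We conclude by letting $n\to\infty$.\qed

\subsection{Proof of Lemma \ref{lem:majorant}}\label{app:majorant}
a) The function $\cI(\cdot+1)-\cI$ is affine, so $\hI-\cI$ is $1$-periodic. It is continuous because $\hI$ is concave and finite. It vanishes somewhere, because $\cI$ minus a suitable linear function attains its maximum. Thus $\ell\leq1$. Recall that $\hI$ is affine on each component of $\{\hI>\cI\}$.

Let $\theta<0$ and let $[a,b]$ be a maximal interval on which $\hI$ is affine. It is bounded, since $\hI(v)\sim\theta v^2/2$ at infinity, and $\hI=\cI$ at its endpoints. At every point of $[a,b]$ where $\hI=\cI$, the derivative $\beta$ equals the slope of $\hI$ on $[a,b]$. If $b-a\geq1$, this applies to $a$ and $a+1$, which contradicts $\beta(a+1)=\beta(a)+\theta$. So $b-a<1$, and $\ell<1$.

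\smallskip
b) By Jensen's inequality $\Ew_v\cI(W_\tau)\leq\hI(v)$, so $\cV_\beta\leq\hI-\cI$. Let $v$ lie in a component $(a,b)$ of $\{\hI>\cI\}$. Stopping at the minimum of $t$ and the exit time from $(a,b)$ shows that $\cV_\beta(t,v)\to\hI(v)-\cI(v)$.

Let $\mathcal A\geq\cI$ be the affine function equal to $\hI$ on $[a,b]$, and let $J\subset(a,b)$ be a compact neighborhood of $v$. For every $\tau\leq t$,
\[
\hI(v)-\Ew_v\cI(W_\tau)=\Ew_v(\mathcal A-\cI)(W_\tau)\geq\min_J(\mathcal A-\cI)\ \Pw_v(W_s\in J\ \forall s\leq t)>0 .
\]
The lower bound does not depend on $\tau$, so the limit is not attained at time $t$.

\smallskip
c) Let $\phi$ be smooth and $1$-periodic, and let $r\in\R$. The shift $\beta\mapsto\beta+r(\phi'-\phi'(0))$ preserves $\theta$. It changes $\cI$ into $\cI+r\phi$ plus an affine function. By the Cameron--Martin theorem, it preserves the null sets of the law of $\beta$. Consequently, if a functional $D$ is mapped to $D+r$ by this shift for every $r$, then $\P(D=0)=0$. Otherwise $D$ would have an atom at every real number.

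For the bridge, $\theta=0$ and $\{\hI=\cI\}$ is the set of maximizers of the periodic part of $\cI$. Take two disjoint closed arcs of $\R/\Z$ with rational endpoints, and let $D$ be the difference between the maxima of the periodic part on these arcs. Choosing $\phi=1$ on the first arc and $\phi=0$ on the second shows that $D\neq0$ almost surely. So the maximizer is unique modulo $1$, and $\ell=1$.

For Brownian motion, we work on $\{\theta<0\}$. Let $Q$ be an open interval of length less than one, and let $Q'\subset Q$ be a compact interval, both with rational endpoints. Let $\hI_Q$ be the least concave function that is above $\cI$ on $\R\setminus(Q+\Z)$, and set $D=\max_{Q'}(\cI-\hI_Q)$. Choosing $\phi$ supported in $Q+\Z$ and equal to one on $Q'$ shows that almost surely $D\neq0$ for all such pairs $(Q,Q')$.

Suppose that $\beta$ is not regular. Then a maximal interval $[a,b]$ on which $\hI$ is affine contains an interior point $v$ with $\hI(v)=\cI(v)$. Choose $v\in Q'\subset Q\subset(a,b)$. Since $b-a<1$, neither $a$ nor $b$ belongs to $Q+\Z$. Therefore $\hI_Q=\hI$ on $[a,b]$, and $D=0$. This has probability zero.\qed

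\subsection{Proof of Lemma \ref{lem:frozen}}\label{app:frozen}
The product formula \eqref{eq:product} below is due to \cite{AGLS}. We include a short derivation. Call a bond empty if both of its sites are empty. A jump leaves behind an empty site with two occupied neighbors, so empty bonds are never created.

Fix a frozen configuration $\zeta$ with fewer than $L/2$ particles, and cut it at its empty bonds into words of odd lengths $j_1,\dots,j_r$. The process ends in $\zeta$ exactly when the end sites of all these segments stay empty forever and each segment freezes into its word. As long as the end sites are empty, the segments evolve independently, each with its own initial variables and clocks. Hence
\begin{equation}\label{eq:product}
\P_{1/2}(\mbox{the final configuration is }\zeta)=f(j_1)\cdots f(j_r),
\end{equation}
for a function $f$ that does not depend on $L$, with $f(1)=1/2$.

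Let $\Sigma$ be a discrete-time simple random walk started from $0$. On a ring of odd size $j$, there are $j$ frozen configurations with $(j-1)/2$ particles, and each consists of a single word. Summing \eqref{eq:product} over them gives $jf(j)=\P(\Sigma_j=-1)$. By the hitting time theorem, $f$ is the law of the first passage time $\tau_1$ of $\Sigma$ at $-1$. By the reflection principle, $\P(\tau_1>j)=\P(\Sigma_j=1)=jf(j)$ for odd $j$.

List the words in cyclic order, ending with the one that covers the origin. A list $(j_1,\dots,j_r)$ with sum $L$ corresponds to $j_r$ configurations, so it has probability
\[
f(j_1)\cdots f(j_{r-1})\,\P(\tau_1>j_r).
\]
This is also the probability that the strict descending ladder times of $\Sigma$ cut $[0,L]$ into pieces of lengths $j_1,\dots,j_r$. Let $\Lambda'_L$ be the longest piece of this ladder partition, and let $O_L$ be the event that its last piece has odd length. For bounded Lipschitz $\phi$ we have shown that
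\[
\E_{1/2}\big[\phi(\Lambda_L/L);\ K<L/2\big]=\E\big[\phi(\Lambda'_L/L);\ O_L\big].
\]

The event $O_L$ says that $L+\min_{i\leq L}\Sigma_i$ is odd. Replace $\Sigma$ by $(\Sigma_{i+1}-\Sigma_1)_{i\geq0}$, which has the same law. This changes $\Lambda'_L$ by at most $\tau_1+1$. With probability tending to one it changes the minimum by exactly one, and so exchanges $O_L$ with its complement. The right-hand side above is therefore $\frac12\E[\phi(\Lambda'_L/L)]+o(1)$.

Finally, the ladder times divided by $L$ converge in law to the closed range of a stable subordinator of index $1/2$, which has the law of the zero set of $B$. Thus $\Lambda'_L/L$ converges in law to $\ell_B$. Since $\P_{1/2}(K<L/2)\to1/2$, the lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{AC} J. Ayre and P. Chleboun. Mixing times for the facilitated exclusion process. arXiv:2402.18999, 2024.

\bibitem{AGLS} A. Ayyer, S. Goldstein, J. L. Lebowitz and E. R. Speer. Stationary states of the one-dimensional facilitated asymmetric exclusion process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:726--742, 2023.

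\bibitem{BEKL} O. Blondel, C. Erignoux, S. Kim and S. Lee. Sharp freezing time estimates for the subcritical facilitated exclusion process. arXiv:2606.15233, 2026.

\bibitem{BESS} O. Blondel, C. Erignoux, M. Sasada and M. Simon. Hydrodynamic limit for a facilitated exclusion process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:667--714, 2020.

\bibitem{BES} O. Blondel, C. Erignoux and M. Simon. Stefan problem for a nonergodic facilitated exclusion process. \emph{Probab. Math. Phys.}, 2:127--178, 2021.

\bibitem{Bon} S. Bondyopadhyay. Dependence of asymptotic decay exponents on initial condition and the resulting scaling violation. \emph{Phys. Rev. E}, 88:062125, 2013.

\bibitem{BP} A. Bou-Rabee and C. Panagiotis. Sharpness and critical scaling of parking. Preprint (cited from memory).

\bibitem{BL} M. Bramson and J. L. Lebowitz. Asymptotic behavior of densities for two-particle annihilating random walks. \emph{J. Stat. Phys.}, 62:297--372, 1991.

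\bibitem{dO} M. J. de Oliveira. Conserved lattice gas model with infinitely many absorbing states in one dimension. \emph{Phys. Rev. E}, 71:016112, 2005.

\bibitem{Du} G. Duvaut. R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e). \emph{C. R. Acad. Sci. Paris S\'er. A}, 276:1461--1463, 1973.

\bibitem{EM} C. Erignoux and B. Massouli\'e. Cutoff for the transience and mixing time of a SSEP with traps and consequences on the FEP. arXiv preprint, 2024.

\bibitem{ESZ} C. Erignoux, M. Simon and L. Zhao. Mapping hydrodynamics for the facilitated exclusion and zero-range processes. arXiv:2202.04469, 2022.

\bibitem{EZ} C. Erignoux and L. Zhao. Stationary fluctuations for the facilitated exclusion process. arXiv:2305.13853, 2023.

\bibitem{GLS} S. Goldstein, J. L. Lebowitz and E. R. Speer. Approach to hyperuniformity of steady states of facilitated exclusion processes. \emph{J. Phys.: Condens. Matter}, 36, 2024.

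\bibitem{JJLS} T. Johnson, M. Junge, H. Lyu and D. Sivakoff. Particle density in diffusion-limited annihilating systems. \emph{Ann. Probab.}, 51, 2023.

\bibitem{LL} S. B. Lee and S.-G. Lee. Validity of scaling relations in absorbing phase transitions with a conserved field. \emph{Phys. Rev. E}, 78:040103(R), 2008.

\bibitem{LP} L. Levine and Y. Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.}, 111:151--219, 2010.

\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{RPV} M. Rossi, R. Pastor-Satorras and A. Vespignani. Universality class of absorbing phase transitions with a conserved field. \emph{Phys. Rev. Lett.}, 85:1803--1806, 2000.

\bibitem{vM} P. van Moerbeke. On optimal stopping and free boundary problems. \emph{Arch. Rational Mech. Anal.}, 60:101--148, 1976.

\end{thebibliography}

\end{document}
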